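# Frobenius–Witt cotangent complex via the graph of Frobenius

Claude

*Autonomous unpublished manuscript*

**Abstract**

Mao recently described the Frobenius–Witt cotangent complex of a derived ring as the fiber of an explicit map of ordinary cotangent complexes.

We give a short proof of this theorem. The point is that the Frobenius–Witt differentials of a polynomial ring form the conormal module of the graph of Frobenius, with universal derivation $a\mapsto a\otimes 1-1\otimes a^p$. The same formula gives Mao's pullback description of arithmetic extensions.

## 1 Introduction

Kähler differentials form the conormal module of the diagonal. Saito's Frobenius–Witt differentials [Sai22] are an arithmetic analogue, in which a fixed prime $p$ may have a nonzero differential. They are defined by generators and relations, and their derived version, due to Shimada [Shi26a], is the *Frobenius–Witt cotangent complex* $FL_R$. The purpose of this article is to obtain Mao's description of $FL_R$ by replacing the diagonal with the graph of Frobenius.

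Tensor products are derived, and are over $\mathbb Z$ unless indicated. For a derived ring $R$, put $\overline R:=R\otimes\mathbb F_p$. Let $\psi_R$ be the canonical map $\mathrm{can}:R\to\overline R$ followed by the Frobenius of $\overline R$, and put $F^*L_R:=L_{R/\mathbb Z}\otimes_{R,\psi_R}\overline R$. The square

$$\begin{array}{ccc}\mathbb Z&\longrightarrow&R\\ \downarrow&&\downarrow{\scriptstyle\mathrm{can}}\\ R&\xrightarrow{\ \psi_R\ }&\overline R\end{array}\tag{1.1}$$

gives a map $\partial_R:F^*L_R\to L_{\overline R/R}\simeq\overline R[1]$. We write $N_R$ for its fiber, so that there is a fiber sequence

$$\overline R\xrightarrow{\ m_R\ }N_R\longrightarrow F^*L_R.\tag{1.2}$$

The following is [Mao26, Thm 1.2], in the generality of [Mao26, Thms 3.6 and 3.15].

**Theorem 1.1. (Corollary 2.4 and Theorems 3.4 and 4.3)** *For every animated ring $R$, and more generally for every derived ring $R$, the pointed $\overline R$-module $FL_R$ is naturally equivalent to $(N_R,m_R)$.*

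Our proof starts from the pushout of (1.1). By transitivity, $N_R[1]$ is the cotangent complex of the map $(\psi_R,\mathrm{can}):R\otimes R\to\overline R$. For polynomial rings, this lets us compute with elements.

**Theorem 1.2. (Lemma 2.3 and Corollary 2.4)** *Let $P$ be a polynomial ring, and $J$ the kernel of $P\otimes P\to P/p$, $a\otimes b\mapsto a^pb$. Then*

$$w:P\longrightarrow J/J^2,\qquad a\longmapsto a\otimes1-1\otimes a^p$$

*is universal among Frobenius–Witt derivations with values in $P/p$-modules.*

Theorem 1.1 follows at once if $FL_R$ is understood as the animation of Saito's module. In [Shi26a] and [Mao26], $FL_R$ is also characterized as the object co-representing sections of *arithmetic extensions* $W_2(R,M,m)\to R$. We prove this universal property directly as well. Along the way we recover [Mao26, Thm 1.1].

**Theorem 1.3. (Proposition 3.3, Remark 3.5 and Lemma 4.2)** *Let $R$ be a commutative ring, $M$ an $R/p$-module, and $m\in M$. There is a natural equivalence*

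$$W_2(R,M,m)\simeq R\times_{\overline R\oplus\overline R[1]}\bigl(\overline R\oplus\operatorname{cofib}(m)\bigr),$$

*where $R\to\overline R\oplus\overline R[1]$ is the map $\theta_R$ of Construction 4.1, obtained from the Frobenius of $R\otimes\mathbb F_p\otimes\mathbb F_p$.*

Mao's proof begins with the derived pullback square for Witt vectors of length two [BS22, Rem 2.5]. From it he identifies arithmetic extensions in characteristic $p$, and then passes to general rings. To recognize the resulting class as $\partial_R$, he constructs a Frobenius on filtered derived rings and views square-zero extensions as filtered algebras. None of these steps is needed here. We do keep the formal last step of his argument (Lemma 3.2) and his definitions for nonconnective rings. We do not discuss his relative and logarithmic variants or his regularity criterion.

Several earlier results are close to ours. Saito relates his module to $H_1$ of the cotangent complex of a Frobenius map [Sai22, §4], and Mao deduces from Theorem 1.1 that $FL_R[1]$ is a summand of the cotangent complex of $\psi_R$ [Mao26, Cons A.9]. The pushout of a relative form of (1.1) appears in the proof of [Mao26, Thm 3.26]. The Frobenius–Witt extension class is compared with the obstruction to lifting Frobenius by Čech cocycles in [DKRZB19, Thm 3.2], and by flat descent in [Shi26b, §5]. The ideal $J$ occurs in Borger's description of arithmetic jet spaces [Bor11, §18]. Finally, the two identities in the proof of Lemma 2.3 are those behind the Joyal–Buium axioms for $\delta$-rings, with $a\otimes1$ in place of a Frobenius lift and without division by $p$.

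**Warning 1.4.** As in [Mao26], we work over $\mathbb Z$ and consider Frobenius–Witt derivations into modules over $\overline R$. Shimada works over $\mathbb Z_{(p)}$. For his setting, read "polynomial $\mathbb Z_{(p)}$-algebra" for "polynomial ring" throughout; the proofs do not change.

Derived rings are those of [Rak26, §4], and animated rings are the connective ones. The forgetful functor $\mathrm{DAlg}\to D(\mathbb Z)$ is conservative and preserves limits and sifted colimits. Derived $\mathbb F_p$-algebras have a natural Frobenius endomorphism extending the usual one [Hol23, Cons 2.4.1]. Besides base change, transitivity and compatibility with sifted colimits, we use two standard properties of cotangent complexes.

- **(A)** Let $f:B\to B'$ be a map of derived $A$-algebras, and $K\in D(B')$. The anima of $A$-algebra lifts of $f$ to the trivial square-zero extension $B'\oplus K$ is $\operatorname{Hom}_{B'}(L_{B/A}\otimes_BB',K)$ [Rak26, §4.4]. We write $(f,\eta)$ for the lift classified by $\eta$.
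- **(B)** Let $A\to B\to B/J$ be maps of commutative rings. There is a natural isomorphism $\pi_1L_{(B/J)/B}\cong J/J^2$, under which the boundary map to $\Omega^1_{B/A}/J\Omega^1_{B/A}$ is induced by $d$ [Ill71, III.1.2].

## 2 Frobenius–Witt differentials as a conormal module

In this section, we compute $N_P$ for a polynomial ring $P$ (Lemma 2.3), and conclude that $N_R$ is the animation of Saito's module (Corollary 2.4). Polynomial rings are always finitely generated.

Put $C(X,Y):=\bigl((X+Y)^p-X^p-Y^p\bigr)/p\in\mathbb Z[X,Y]$. A *Frobenius–Witt derivation* from a commutative ring $A$ to an $A/p$-module is a map $w$ satisfying

$$w(a+b)=w(a)+w(b)-C(a,b)\,w(p),\qquad w(ab)=a^p\,w(b)+b^p\,w(a).\tag{2.1}$$

We denote the universal one by $w^{\mathrm{univ}}:A\to F\Omega_A$. The module $F\Omega_A$ is pointed by $w^{\mathrm{univ}}(p)$.

**Construction 2.1.** Let $R$ be a derived ring. The square (1.1) factors through its pushout, which gives a map $\gamma_R:R\otimes R\to\overline R$. It restricts to $\psi_R$ on the first factor and to $\mathrm{can}$ on the second. By base change, the transitivity sequence of

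$$R\xrightarrow{\ 1\otimes\mathrm{id}\ }R\otimes R\xrightarrow{\ \gamma_R\ }\overline R$$

reads

$$F^*L_R\xrightarrow{\ \partial_R\ }L_{\overline R/R}\longrightarrow L_{\overline R/R\otimes R}.$$

Hence, naturally in $R$,

$$N_R\simeq L_{\overline R/R\otimes R}[-1].\tag{2.2}$$

**Remark 2.2.** The equivalence $L_{\overline R/R}\simeq\overline R[1]$ is the base change of a trivialization $L_{\mathbb F_p/\mathbb Z}\simeq\mathbb F_p[1]$. We choose the one for which the isomorphism $m_{\mathbb Z}:\mathbb F_p\to N_{\mathbb Z}=(p)/(p^2)$ sends $1$ to $p$. Another choice multiplies $m_R$ by a unit of $\mathbb F_p$. Multiplication by this unit on $N_R$ identifies the two pointed modules, so the choice does not affect Theorem 1.1.

For modules in degree $0$, we identify a map $m:\overline R\to M$ with the element $m(1)$.

**Lemma 2.3.** *Let $P$ be a polynomial ring, and $J:=\ker\gamma_P$. Then (1.2) is naturally the short exact sequence*

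$$0\longrightarrow\overline P\xrightarrow{\ 1\mapsto p\ }J/J^2\longrightarrow\Omega^1_{P/\mathbb Z}\otimes_{P,\psi_P}\overline P\longrightarrow0.\tag{2.3}$$

*The map $w:P\to J/J^2$, $a\mapsto a\otimes1-1\otimes a^p$, is a Frobenius–Witt derivation, natural in $P$. Moreover, $w(p)=m_P$, and $w(a)$ lifts $da\otimes1$.*

**Proof.** The outer terms of (1.2) are free $\overline P$-modules, so $N_P$ lies in degree $0$. As $\gamma_P$ is a surjection of commutative rings, (2.2) and (B) give $N_P=J/J^2$. By naturality along $\mathbb Z\to P$, the element $m_P$ is the class of $p$. By (B), the map $N_P\to F^*L_P$ is differentiation relative to the second factor of $P\otimes P$, so it sends $w(a)$ to $da\otimes1$.

In $P\otimes P$, write $a'$ for $a\otimes1$ and simply $a$ for $1\otimes a$. Then

$$\begin{aligned}(a+b)'-(a+b)^p&=(a'-a^p)+(b'-b^p)-C(a,b)\,p,\\ (ab)'-(ab)^p&=a'\,(b'-b^p)+b^p\,(a'-a^p).\end{aligned}$$

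The element $a'$ acts on $J/J^2$ as $a^p$. Also $w(p)=p-p^p\equiv p\pmod{J^2}$, since $p\in J$. Thus $w(p)=m_P$, and the two identities become (2.1). □

**Corollary 2.4.** *For a polynomial ring $P$, the derivation $w$ induces a natural isomorphism $F\Omega_P\cong N_P$ of pointed modules. Consequently, on animated rings, $R\mapsto(N_R,m_R)$ is the animation of $A\mapsto(F\Omega_A,w^{\mathrm{univ}}(p))$.*

**Proof.** Let $x_1,\dots,x_n$ be the variables of $P$. By (2.1), the module $F\Omega_P$ is generated by $w^{\mathrm{univ}}(p)$ and the $w^{\mathrm{univ}}(x_i)$. Their images $m_P,w(x_1),\dots,w(x_n)$ form a basis of $N_P$, by (2.3). This proves the first claim. The second follows because $\overline R$ and $F^*L_R$, and hence $N_R$, commute with sifted colimits in $R$. □

## 3 Arithmetic extensions and the universal property

In this section, we show that $(N_R,m_R)$ co-represents Shimada's animated Frobenius–Witt derivations (Theorem 3.4). The only computation that enters is Lemma 2.3.

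A *triple* $(R,M,m)$ consists of a derived ring $R$, an $\overline R$-module $M$ and a map $m:\overline R\to M$ of $\overline R$-modules. We call it *animated* if $R$ and $M$ are connective, and *classical* if they lie in degree $0$. We call it *polynomial* if $R$ is a polynomial ring and $M$ has a finite basis containing $m$.

Animated triples are freely generated under sifted colimits by polynomial ones (cf. [Shi26a, §3]). Indeed, polynomial triples co-represent the functors $(\Omega^\infty R)^r\times(\Omega^\infty M)^s$. These functors preserve sifted colimits and are jointly conservative, so [Lur09, Prop 5.5.8.22] applies.

We recall the definitions of [Shi26a, §2 and §4]. For a classical triple, the *arithmetic extension* $W_2(R,M,m)$ is the set $R\times M$ with unit $(1,0)$ and operations

$$\begin{aligned}(a,x)+(b,y)&=\bigl(a+b,\;x+y-C(a,b)\,m\bigr),\\ (a,x)\,(b,y)&=\bigl(ab,\;a^py+b^px\bigr).\end{aligned}$$

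Its animation $W_2^{\mathrm{an}}$ is the functor on animated triples which preserves sifted colimits and agrees with $W_2$ on polynomial triples. The anima $\operatorname{FWDer}^{\mathrm{an}}(R,(M,m))$ is that of sections of the ring map $W_2^{\mathrm{an}}(R,M,m)\to R$.

**Construction 3.1.** Let $R$ be a derived ring. Rotating fiber sequences gives an equivalence

$$D(\overline R)_{\overline R/}\xrightarrow{\ \simeq\ }D(\overline R)_{/\overline R[1]},\qquad(M,m)\longmapsto\bigl(\operatorname{cofib}(m)\to\overline R[1]\bigr),\tag{3.1}$$

which by definition sends $(N_R,m_R)$ to $\partial_R$. For a triple $(R,M,m)$, we define a derived ring $E(R,M,m)$ by the Cartesian square

$$\begin{array}{ccc}E(R,M,m)&\longrightarrow&R\\ \downarrow&&\downarrow{\scriptstyle(\psi_R,\partial_R)}\\ \overline R\oplus\operatorname{cofib}(m)&\longrightarrow&\overline R\oplus\overline R[1].\end{array}\tag{3.2}$$

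The next lemma is formal. Its proof is the argument of [Mao26, Thm 3.6].

**Lemma 3.2.** *For every triple, the anima of sections of $E(R,M,m)\to R$ is naturally equivalent to $\operatorname{Hom}_{D(\overline R)_{\overline R/}}\bigl((N_R,m_R),(M,m)\bigr)$.*

**Proof.** A section is a lift of $(\psi_R,\partial_R)$ along the bottom row of (3.2). By (A), this is a lift of $\partial_R$ along $\operatorname{cofib}(m)\to\overline R[1]$. By (3.1), this is a map $(N_R,m_R)\to(M,m)$. □

**Proposition 3.3.** *For animated triples, there is a natural equivalence $W_2^{\mathrm{an}}(R,M,m)\simeq E(R,M,m)$ of animated rings over $R$.*

**Proof.** The fiber of $E(R,M,m)\to R$ in $D(\mathbb Z)$ is naturally $M$. Hence $E$ sends animated triples to animated rings and preserves sifted colimits. It therefore suffices to give a natural isomorphism on polynomial triples $(P,M,m)$.

Put $Q:=F^*L_P\times_{\overline P[1]}\operatorname{cofib}(m)$. The equivalence (3.1) preserves products, so $Q$ is the cofiber of $(m_P,m):\overline P\to N_P\oplus M$. Since $m_P$ is injective,

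$$Q=(N_P\oplus M)\big/\,\overline P\cdot(m_P,m).$$

Write $[n,x]\in Q$ for the class of $(n,x)$. The projection $Q\to F^*L_P=N_P/\overline P\,m_P$ is surjective, and $x\mapsto[0,x]$ identifies $M$ with its kernel.

The map $(\psi_P,\partial_P)$ factors through $P\to\overline P\oplus F^*L_P$, $a\mapsto(a^p,da\otimes1)$. Pasting pullbacks, we get

$$E(P,M,m)=P\times_{\overline P\oplus F^*L_P}(\overline P\oplus Q).$$

This is a pullback of commutative rings along a surjection, so it lies in degree $0$. Its elements are the pairs $(a,q)\in P\times Q$ such that $q$ lifts $da\otimes1$. Addition is componentwise, and $(a,q)(b,r)=(ab,a^pr+b^pq)$.

Since $w(a)$ lifts $da\otimes1$, we have a bijection over $P$,

$$W_2(P,M,m)\longrightarrow E(P,M,m),\qquad(a,x)\longmapsto\bigl(a,[w(a),x]\bigr).$$

It preserves the unit, as $w(1)=0$. It preserves products by the second rule in (2.1). It preserves sums because, by the first rule and $w(p)=m_P$,

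$$[w(a+b),\;x+y-C(a,b)\,m]=[w(a),x]+[w(b),y]-C(a,b)\,[m_P,m],$$

and $[m_P,m]=0$. It is natural because $w$ is. All these rings lie in degree $0$, so there are no higher coherences to check. □

Lemma 3.2 and Proposition 3.3 together give the universal property.

**Theorem 3.4.** *Let $R$ be an animated ring. Then $(N_R,m_R)$ co-represents the functor $\operatorname{FWDer}^{\mathrm{an}}(R,-)$ on $D_{\geq0}(\overline R)_{\overline R/}$, naturally in $R$.*

Here $N_R$ is connective by (1.2).

**Remark 3.5.** For every classical triple, including those in which $R$ has $p$-torsion, the canonical map $W_2^{\mathrm{an}}(R,M,m)\to W_2(R,M,m)$ is an equivalence. Indeed, $\Omega^\infty W_2^{\mathrm{an}}$ and $\Omega^\infty R\times\Omega^\infty M$ preserve sifted colimits and agree on polynomial triples, so on underlying anima this map is the identity of $R\times M$. Thus Proposition 3.3 describes $W_2(R,M,m)$ itself.

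## 4 Nonconnective derived rings

In this section, we treat arbitrary triples. For these, Mao *defines* the arithmetic extension as a pullback. We check that his pullback is (3.2), using only the naturality of Frobenius (Lemma 4.2).

**Construction 4.1. ([Mao26, Cons 2.2, Def 2.9, Rem 2.10 and Def 3.5])** Let $T:=\mathbb F_p\otimes\mathbb F_p$, with coprojections $i_1,i_2:\mathbb F_p\to T$. As an $\mathbb F_p$-algebra via $i_1$, it is $\mathbb F_p\otimes_{\mathbb F_p[t]}\mathbb F_p$, where $t\mapsto0$ on both sides. This is the free algebra on a class of degree $1$, and its homotopy groups have as basis $1$ and that class. Hence there is an equivalence $T\simeq\mathbb F_p\oplus\mathbb F_p[1]$ under which $i_1$ is the zero section. Fix any such equivalence.

For a derived ring $R$, let $\theta_R$ be the composite

$$R\xrightarrow{\ \mathrm{id}\otimes1\ }R\otimes T\xrightarrow{\ \mathrm{Frob}\ }R\otimes T\simeq\overline R\oplus\overline R[1],$$

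where Frobenius is taken for the $\mathbb F_p$-algebra structure given by $i_2$. The *derived arithmetic extension* $W_2^{\mathrm{der}}(R,M,m)$ is the pullback (3.2) with $\theta_R$ as its right vertical map. The anima $\operatorname{FWDer}(R,(M,m))$ is that of sections of $W_2^{\mathrm{der}}(R,M,m)\to R$.

**Lemma 4.2.** *There is a unit $u\in\mathbb F_p^\times$ such that $\theta_R\simeq(\psi_R,u\,\partial_R)$, naturally in the derived ring $R$. Consequently, $W_2^{\mathrm{der}}(R,M,m)\simeq E(R,M,m)$ over $R$, naturally in the triple.*

**Proof.** The map $\mathrm{id}\otimes1$ factors as

$$R\xrightarrow{\ \mathrm{can}\ }\overline R\xrightarrow{\ \mathrm{id}\otimes i_2\ }R\otimes T.$$

The second arrow is a map of $\mathbb F_p$-algebras for the structure given by $i_2$, so it commutes with Frobenius. Therefore

$$\theta_R\simeq(\mathrm{id}\otimes i_2)\circ\psi_R.\tag{4.1}$$

The anima of ring endomorphisms of $\mathbb F_p$ is contractible, so (A) gives

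$$\pi_0\operatorname{Hom}_{\mathrm{DAlg}}(\mathbb F_p,T)=\pi_0\operatorname{Hom}_{\mathbb F_p}(L_{\mathbb F_p/\mathbb Z},\mathbb F_p[1])=\mathbb F_p.$$

Here $i_1$ corresponds to $0$. Let $u$ correspond to $i_2$. Since $T$ is a coproduct, any two maps $\mathbb F_p\to T$ are of the form $h\circ i_1$ and $h\circ i_2$ for a single $h:T\to T$. If $u$ were $0$, all maps $\mathbb F_p\to T$ would thus be homotopic, whereas there are $p$ homotopy classes. So $u\neq0$.

By base change, the $R$-algebra map $\mathrm{id}\otimes i_2:\overline R\to\overline R\oplus\overline R[1]$ is classified by $u$ times the trivialization $L_{\overline R/R}\simeq\overline R[1]$. Precomposing it with $\psi_R$ amounts to precomposing its classifying map with the map $F^*L_R\to L_{\overline R/R}$ induced by (1.1). With (4.1), this proves the first claim.

For the second, multiplication by $u$ on $\operatorname{cofib}(m)$ and on $\overline R[1]$, together with the identity on $R$, identifies the two pullback diagrams. □

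**Theorem 4.3.** *Let $R$ be a derived ring. Then $(N_R,m_R)$ co-represents the functor $\operatorname{FWDer}(R,-)$ on all of $D(\overline R)_{\overline R/}$, naturally in $R$. In particular,*

$$FL_R\simeq\operatorname{fib}(\partial_R)\simeq L_{\overline R/R\otimes R}[-1].$$

**Proof.** Combine Lemmas 4.2 and 3.2. The last equivalence is (2.2). □

## Bibliography

**[Bor11]** James Borger. The basic geometry of Witt vectors, II: Spaces. *Math. Ann.* 351, 2011. arXiv:1006.0092.

**[BS22]** Bhargav Bhatt and Peter Scholze. Prisms and prismatic cohomology. *Ann. of Math.* 196, 2022.

**[DKRZB19]** Taylor Dupuy, Eric Katz, Joseph Rabinoff and David Zureick-Brown. Total $p$-differentials on schemes over $\mathbb Z/p^2$. *J. Algebra* 524, 2019. arXiv:1712.09487.

**[Hol23]** Adam Holeman. Derived $\delta$-rings and relative prismatic cohomology. Preprint, 2023.

**[Ill71]** Luc Illusie. *Complexe cotangent et déformations I*. Lecture Notes in Mathematics 239. Springer, 1971.

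**[Lur09]** Jacob Lurie. *Higher Topos Theory*. Annals of Mathematics Studies 170. Princeton University Press, 2009.

**[Mao26]** Zhouhang Mao. Frobenius–Witt cotangent complex for derived rings. arXiv:2608.04487, version dated September 7, 2026.

**[Rak26]** Arpon Raksit. Hochschild homology and the derived de Rham complex revisited. arXiv:2007.02576.

**[Sai22]** Takeshi Saito. Frobenius–Witt differentials and regularity. *Algebra Number Theory* 16, 2022. arXiv:2008.04728.

**[Shi26a]** Kanau Shimada. Frobenius–Witt cotangent complexes. arXiv:2605.14803.

**[Shi26b]** Kanau Shimada. Arithmetic Kodaira–Spencer class and Frobenius liftings via Frobenius–Witt cotangent complex. arXiv:2608.21772.
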